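\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Polylogarithmic-Time $d$-ary Cuckoo Hashing\\ at High Load Factors by Placing Signposts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $d$-ary cuckoo hashing, every key must be stored in one of $d$ independent, uniformly random slots. Reaching load factor $1-\epsilon$ requires $d\ge\ln\epsilon^{-1}-o(1)$. Kuszmaul and Mitzenmacher showed that $d=\lceil\ln\epsilon^{-1}+\alpha\rceil$, for any constant $\alpha>0$, allows insertions in expected time $O(\epsilon^{-1})$. They asked whether $\alpha$ can tend to zero.

We show that it can, and that insertions can at the same time be made exponentially faster. Our algorithm, \emph{signpost cuckoo hashing},
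\begin{itemize}
\item uses $d=\lceil\ln\epsilon^{-1}+o(1)\rceil$ independent uniform hash functions;
\item performs every insertion, up to load factor $1-\epsilon$, in expected time $\poly(\log\epsilon^{-1})$;
\item finds every stored key in expected time $O(1)$.
\end{itemize}
The value of $d$ is optimal up to the $o(1)$ term, and the insertion time is optimal up to a polynomial. The main idea is to use a key's position as a pointer, so that the arrangement of the keys directs later insertions to the last free slots.
\end{abstract}

\section{Introduction}

Cuckoo hashing \cite{PR} keeps each element in one of two random slots of an array of size $n$. Queries read just two slots, but the array must stay less than half full. Its generalization, \defn{$d$-ary cuckoo hashing} \cite{FPSS}, gives each element $d$ independent uniform slots, and can reach load factor $1-\epsilon$ once $d$ is about $\ln\epsilon^{-1}$. How quickly can such a table be filled, one element at a time?

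A coupon-collector argument sets the limits. Every occupied slot is a hash value that the algorithm has evaluated, and it takes $n\ln\epsilon^{-1}-o(n)$ random values to hit $(1-\epsilon)n$ slots. Hence $d\ge\ln\epsilon^{-1}-o(1)$, and the average insertion takes time $\Omega(\log\epsilon^{-1})$. This suggests three goals.
\begin{itemize}
\item \textbf{Goal 1:} Take $d=\lceil\ln\epsilon^{-1}+o(1)\rceil$.
\item \textbf{Goal 2:} Make \emph{every} insertion, including the last, take expected time close to $\log\epsilon^{-1}$.
\item \textbf{Goal 3:} Answer \defn{positive} queries (for stored elements) in expected time $O(1)$.
\end{itemize}

The best previous result is the bubble-up cuckoo hashing of Kuszmaul and Mitzenmacher \cite{KM}. For each constant $\alpha>0$, it uses $d=\lceil\ln\epsilon^{-1}+\alpha\rceil$, inserts in expected time $O(\delta^{-1})$ at load factor $1-\delta$, and meets Goal 3. The hidden constants depend on $\alpha$. The authors ask whether time $O(\epsilon^{-1})$ remains possible when $\alpha=o(1)$.

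Goal 2 looks much less plausible. At the end, a newly evaluated hash finds a free slot with probability only $\epsilon$, so any blind search takes time $\Omega(\epsilon^{-1})$. Krapivin and Kuszmaul \cite{KK} recently broke this barrier by replacing the independent hashes with carefully correlated ones. For independent uniform hashes and $d=O(\log\epsilon^{-1})$, we know of no earlier bound of $o(\epsilon^{-1})$.

\paragraph{This paper: signpost cuckoo hashing.} We show that the barrier can be broken in the standard model, with an essentially optimal $d$.

\begin{theorem}\label{thm:main}
There are constants $\gamma,\epsilon_0>0$ for which the following holds. Let $n^{-1/4}\le\epsilon\le\epsilon_0$ and $\epsilon^{\gamma}\le\alpha\le1$. There is an implementation of $d$-ary cuckoo hashing that:
\begin{itemize}
\item uses $d=\lceil\ln\epsilon^{-1}+\alpha\rceil$ independent uniform hash functions;
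\item performs each of the first $(1-\epsilon)n$ insertions in expected time $(\alpha^{-1}\log\epsilon^{-1})^{O(1)}$;
\item answers each positive query in expected time $O(1)$;
\item has total failure probability $O(n^{-1/2})$.
\end{itemize}
All hidden constants are absolute. Slots hold only elements, and between operations the algorithm keeps $O(\log^2n)$ further words, of which a query reads $O(1)$.
\end{theorem}

Two settings of $\alpha$ are worth noting. With $\alpha=1/\ln\epsilon^{-1}$, insertions take polylogarithmic time, and $d$ is the smallest feasible value unless $\ln\epsilon^{-1}$ is within $o(1)$ of an integer. With $\alpha=\epsilon^{\gamma'}$ for a small constant $\gamma'>0$, insertions take time $O(\epsilon^{-0.01})$. So the question of \cite{KM} has a positive answer even for polynomially small $\alpha$.

The theorem falls short of the ideal bound $O(\log\epsilon^{-1})$: the exponent that we prove is large, and we make no attempt to optimize it. Also, at low load factors the bound $O(\delta^{-1})$ of \cite{KM} is smaller than ours. Some loss of this kind is unavoidable. Insertion time $O(\min(\delta^{-1},T))$ means total time $O(n\log T)$, and so the coupon-collector bound forces $T\ge\epsilon^{-\Omega(1)}$. A faster algorithm must do work ahead of time. Ours does so by letting insertions move some elements outside their own eviction chains.

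\section{Related Work}

Fotakis, Pagh, Sanders, and Spirakis \cite{FPSS} introduced $d$-ary cuckoo hashing. For $d=\Theta(\log\epsilon^{-1})$, they bounded the expected time of breadth-first insertion by $\epsilon^{-O(\log\log\epsilon^{-1})}$. Our expansion arguments are in the style of theirs. The offline load thresholds were determined in \cite{DGM,FP,FM}.

Random-walk insertion was analyzed in \cite{FMM,FPS,Walzer}, and Bell and Frieze \cite{BF} proved that its expected time is independent of $n$ at every fixed load below the threshold. Khosla and Anand \cite{KA} guide insertions with a label stored at each slot, and bound the total time for constant $d$. The bucketized variant is treated by Bell and Kuszmaul \cite{BK}.

Faster operations are known when the probe sequences may be designed freely. Rainbow hashing \cite{BKZ24} has $O(1)$ expected query time and $O(\log\log\epsilon^{-1})$ expected update time. Without deletions, all operations can take $O(1)$ expected time \cite{FKK26}. Neither result confines an element to $O(\log\epsilon^{-1})$ slots. Braided cuckoo hashing \cite{KK} does, and it supports both insertions and deletions in worst-case time $O(\log\epsilon^{-1})$ with high probability. It uses correlated, non-uniform hashes, and its number of slots per element has a large leading constant. It is thus faster than our algorithm in a more permissive model, but does not meet Goal 1.

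We borrow several ideas. From \cite{KM} we take the accounting of first-time probes by coupon collecting, and the use of a \emph{core} cuckoo table that lives inside the main table. Geometrically shrinking layers appear in filter hashing \cite{FPSS}, and in \cite{FKK24,KK}. Our first stage is a form of Robin Hood hashing \cite{CLM}, and our recurrence for its ranks and our mean-centered query order adapt the classical ones (see also \cite{Mitz}). Encoding information in the arrangement of keys goes back to implicit data structures \cite{MS}, and is used for hash tables in \cite{BKZ25,FKK26}. The new ingredient here is a forest of eviction paths, encoded in place using only uniform hashes.

\section{Preliminaries}

\paragraph{General notation.} The notation $\tilde O$ hides factors of $\poly(\log n)$. \defn{With high probability} means with probability $1-O(n^{-10})$. Decreasing $\epsilon$ by a factor of at most $e$, we assume that $\epsilon=e^{\alpha-d}$. We take $\gamma$ to be small and then $\epsilon_0$ to be small, so both $d$ and $n$ are large.

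The analysis proves a list of bounds that together fail with probability $O(n^{-1/2})$. Formally, we stop the process the first time that one of them fails. When estimating a conditional probability, we assume only those bounds that are determined by the information conditioned on.

\paragraph{Cuckoo hashing terminology.} The sequence of elements is fixed in advance, and $m$ is the number inserted so far. Consider distinct slots $v_0,\ldots,v_\ell$, where $v_0$ is a hash of a new element $x$, each $v_{j+1}$ is a hash of the occupant of $v_j$, and $v_\ell$ is free. To \defn{shift} along this path is to move each occupant one step forward and to put $x$ in $v_0$.

We need to know which hash function a stored element is using. Evaluating its hashes determines this in time $\poly(d)$, unless two of them coincide. With high probability only $O(\log^2n)$ elements have such a coincidence, and for these we record the answer in a small constant-time dictionary. The analysis can therefore treat the answer as known, without exposing any hash values.

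\paragraph{Background machinery.} Besides the Chernoff and Azuma bounds, we use McDiarmid's inequality \cite{McD}. It implies that a function of $\tilde O(n)$ independent variables, each of which can change it by $\tilde O(1)$, is within $\tilde O(\sqrt n)$ of its mean with high probability. The next lemma is an immediate consequence.

\begin{lemma}[Coupon collecting]\label{lem:coupon}
Fix $q$ disjoint subsets of $W\subseteq[n]$, each of size at least $w$, and draw an iid uniform sequence from $W$. With high probability, for every $N\le3dn$, at most $qe^{-wN/|W|}+\tilde O(\sqrt n)$ of the sets are missed by the first $N$ entries. If the sets are singletons and $|W|\ge n/2$, then at least $qe^{-N/|W|}-\tilde O(\sqrt n)$ are missed.
\end{lemma}

We apply the lemma to adaptive processes as follows. Suppose that a process reveals values, each of which is uniform, given the past, on some allowed subset of $W$. We can generate these values by reading one iid sequence from $W$, drawn in advance, and skipping the entries that are not allowed. We call this sequence a \defn{stream}.

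We also use standard facts about subcritical random graphs and $2$-ary cuckoo hashing.

\begin{theorem}[\cite{ER,PR}]\label{thm:core}
With probability $1-O(1/n)$, a multigraph on $[n]$ with at most $n/10$ iid uniform edges has these properties: each component has at most one cycle and $O(\log n)$ vertices, and the squares of the component sizes sum to $O(n)$. If the edges are the hash pairs of a $2$-ary cuckoo table, then each insertion succeeds in time linear in the size of its component.
\end{theorem}

(The sum of squares has mean $O(n)$ by counting paths. It is concentrated by McDiarmid's inequality, applied with the component sizes truncated at $O(\log n)$.)

\section{The Signpost Algorithm}

\subsection{Technical Overview}

\paragraph{Positions as pointers.} Pair up some of the hashes of an element $y$ as $(b_j(y),c_j(y))$ for $j\le k\approx d/3$. If $y$ is stored at $c_j(y)$, we read this as a pointer to $b_j(y)$, and call $y$ a signpost.

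Now reserve a free slot, called a root. About $k$ elements have a $b$-hash equal to the root, and we move each of them to the matching $c$-hash. About $k$ elements can point to each of these new signposts, and so on. After $t$ rounds, the root has a tree of about $k^t$ slots. An insertion that lands anywhere in the tree can follow the pointers and shift its way to the root. With fewer than $d$ rounds, even $\epsilon n$ roots acquire trees that cover a $1/\poly(d)$ fraction of the table. Each round requires scanning the table, which we can afford as long as $n/\poly(d)$ insertions remain.

\paragraph{Saving the large trees for last.} A tree is good for only one insertion, so the last roots need the largest trees. We split the roots into layers whose sizes shrink geometrically, and give each layer about the same total number of leaves. An insertion tries ordinary free slots first, and then the layers from largest to smallest. By the time a layer is substantially used, so many insertions have failed on the preceding one that it must be almost completely full.

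\paragraph{Keeping $d$ optimal.} About $e^{-d}n$ slots are not a hash of any element, and we can afford to leave only about $\alpha e^{-d}n$ others free. This has two consequences. First, all but $O(\alpha n)$ of the $dn$ hash values must get a chance to fill an ordinary slot. We therefore give special roles to very few elements, and show that our searches reach nearly all of the others. Second, a root may fail to grow a tree only with probability about $e^{-d}$, whereas the $b$-hashes alone would give $e^{-k}$. So the first round uses a special \emph{gate} position, from which an element can point with almost any of its hashes.

\subsection{The Algorithm}

The algorithm uses densities $\eta>\mu>\nu>\beta>\delta_*$ and search radii $r_1\le r_2$, all selected below.

\paragraph{Layout.} Let $k=\lfloor d/3\rfloor-1$. Name the hash functions, in order, $a_1,\ldots,a_k$, then $b_1,\ldots,b_k$, then $c_1,\ldots,c_k$, then the \defn{gate} $g$, then two \defn{core hashes}. At most two are left unnamed. Let
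\[ f_0=\lfloor\alpha e^{-d}n/10\rfloor,\qquad f_i=f_0k^i. \]
Let $I$ be maximal with $f_I\le\beta n$, and let $\Lambda$ be maximal with $f_\Lambda\le\mu n/d^2$.

Fix disjoint intervals of slots $R_1,\ldots,R_I$, the \defn{layers}, with $|R_i|=f_i$. Their union $R$ is the set of \defn{roots}. The other $n'=n-|R|$ slots are \defn{ordinary}, and a free ordinary slot is a \defn{hole}. Fix also an interval of $\lceil\eta n\rceil$ ordinary slots, the \defn{courier zone}.

An element is \defn{loose} if it uses an $a$-hash and is in an ordinary slot. Otherwise it is \defn{pinned}. We apply the same words to its slot. A loose element in the courier zone is a \defn{courier}. An element in an ordinary slot that uses a $c$-hash or the gate is a \defn{signpost}:
\begin{itemize}
\item A signpost $y$ using $c_j$ points to $b_j(y)$, provided that this slot is ordinary.
\item A signpost $y$ using $g$ points to a root among its $a$-, $b$- and $c$-hashes, if there is one. It chooses the smallest layer, and the first such hash in case of a tie.
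\end{itemize}
Roots in $R_i$ have \defn{level} $i$. A slot whose signpost points to a slot of level $t<\Lambda$ has level $t+1$. A slot is \defn{live for layer $i$} if following at most $\Lambda$ pointers from it leads to a free root in $R_i$. In particular, free roots are live.

\paragraph{Stage 1.} This stage consists of the first $m_1=n'-\lceil\delta_*n\rceil$ insertions. An element without a slot \defn{probes} its $a$-hashes in order, skipping roots. Its $j$-th probe has \defn{rank} $j$, and a loose element has the rank of the probe that placed it.
\begin{itemize}
\item If the probed slot is a hole, the element takes it.
\item If the slot holds a loose element of smaller rank, that element is evicted, and resumes its own probing.
\item Otherwise, the element moves on to its next probe.
\end{itemize}
An element that runs out of $a$-hashes enters the \defn{core}. This is a $2$-ary cuckoo table on the core hashes that treats every non-core slot, including roots, as free. A loose element evicted by the core resumes probing. A signpost evicted by the core enters the core.

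\paragraph{Building the trees.} Call an element \defn{early} if it is among the first $(1-2\eta^3)n$. The following steps are spread evenly over the next $\eta^3n$ insertions. There are rounds $t=2,\ldots,\Lambda$, each of $3dn$ steps, and each step picks a uniformly random slot.

Suppose that this slot holds a loose element $y$. Suppose also that one of $c_1(y),\ldots,c_k(y),g(y)$ is an ordinary slot $u$ that is not pinned, and that $u$ would have level $t$ if $y$ moved there. Then we \defn{promote} $y$ by moving it to the first such $u$. Any element evicted from $u$ resumes probing.

\paragraph{Stage 2.} This stage consists of the remaining insertions. Define the \defn{surplus}
\[ S=n-m-(1+\alpha/2)e^{-d}n. \]
Before each insertion, $S\ge\alpha e^{-d}n/2\ge5f_0$. The \defn{current layer} $i^*$ is the largest $i\in[1,I]$ with $S\ge3f_{i-1}$.

A \defn{hop} goes from a slot to a $b$-hash of its occupant. To insert $x$, we make \defn{attempts} from the start slots $v=b_1(x),\ldots,b_k(x)$ in turn, until one succeeds. Within an attempt, hops pass only through loose slots.
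\begin{itemize}
\item \textbf{Step 1.} If $v$ is a hole, use it. Otherwise, visit in breadth-first order the loose elements within $r_2$ hops of $v$, and \defn{scan} each one. To scan $y$ is to evaluate, one at a time, all of its hashes after the one it is using, omitting the $c$-hashes if $y$ is a courier. As soon as a hole is found, shift along the path to it.
\item \textbf{Step 2.} For $i=I,I-1,\ldots,i^*$, and for each courier $y$ within $r_1$ hops of $v$, test whether $c_i(y)$ is live for layer $i$. As soon as it is, shift along the path that hops to $y$, continues to $c_i(y)$, and follows the pointers. The insertion is then said to \defn{end in layer $i$}.
\end{itemize}
If all $k$ attempts fail, we perform a \defn{rescue}. This is a breadth-first search from $c_1(x),\ldots,c_k(x)$ whose hops may pass through any element. It tests each slot as soon as it evaluates the hash, and stops at the first slot that is a hole or is live for some layer. We then shift along the hops and any pointers that follow. This path is simple, because every slot reached by the pointers is live and no earlier slot is.

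In both stages, we declare \textbf{failure} if an insertion takes more than $n^{1/4}$ time.

\paragraph{Queries.} Let $L=\ln\big(n'/(n'-\min(m,m_1))\big)$. A query alternates between two lists: $b_1,b_2,\ldots,b_k$, and the hashes $a_j$ in increasing order of $|j-L|$. It then tries the remaining hashes.

\paragraph{Selecting parameters.} Let $\Delta=20d/\alpha$ and $r(K)=\lceil3\log_d(2\Delta)\rceil+\lceil2\log_dK\rceil$. Set, in order,
\begin{gather*}
\eta=\Delta^{-1},\qquad\mu=\Delta^{-6},\qquad\nu=\mu/d^6,\qquad K_1=\lceil8d/\nu\rceil,\qquad r_1=r(K_1),\\
\beta=\mu d^{-2r_1-6},\qquad K_2=\lceil2d/\beta\rceil,\qquad r_2=r(K_2),\qquad\delta_*=\beta d^{-r_2-4}.
\end{gather*}
Both $d^{r_2}$ and $\delta_*^{-1}$ are $\Delta^{O(1)}$, and $\Delta\le e^{2\gamma d}$. For small $\gamma$, each of the finitely many quantities of the form $\Delta^{O(1)}$ below is therefore at most $e^{d/1000}\le n^{0.01}$. It follows that
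\[ f_0\ge\max(n^{0.7},e^{-1.1d}n),\qquad 1\le I\le\Lambda-2,\qquad \Lambda,r_2\le k. \]
Stage 2 has at most $|R|+\lceil\delta_*n\rceil\le2f_I\le2\beta n$ insertions. Call a count \defn{negligible} if it is at most $d^{O(1)}(e^{-2d}n+n^{0.6})$. A negligible count is smaller than $f_0/100$.

\paragraph{Analysis outline.} Section~\ref{sec:trees} identifies large trees in the hash values, without reference to the algorithm. Section~\ref{sec:one} shows that Stage 1 builds nearly all of them. Section~\ref{sec:two} shows that Stage 2 never runs short of live slots. Sections~\ref{sec:time} and~\ref{sec:query} bound the running times.

\subsection{Bounding the sizes of the trees}\label{sec:trees}

Each Stage 1 element $y$ contributes \defn{arcs}, which record the pointers that it could supply:
\begin{itemize}
\item an arc $c_j(y)\to b_j(y)$ whenever both slots are ordinary;
\item if $g(y)$ is ordinary, an arc from $g(y)$ to each $a$-, $b$- or $c$-hash of $y$ that is a root.
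\end{itemize}
Let $P_0=\emptyset$. Let $P_t$ consist of $P_{t-1}$, of $R_t$ (empty for $t>I$), and of the tails of all arcs with heads in $P_{t-1}$. Write $P=P_\Lambda$. By induction, during Stage 1 every slot of level $t$ lies in $P_t$, so promotions in round $t$ go to $P_t$.

Call $y$ \defn{active} if it has an $a$-, $b$- or $c$-hash in $R$, or a $b$-hash in $P_{\Lambda-1}$. Only active elements are ever promoted.

We next single out arcs that meet no competition. Let $V_{i,i}=R_i$. For $i\le t<\Lambda$, an arc $u\to v$ of $y$ with $v\in V_{i,t}$ is \defn{clean} if:
\begin{itemize}
\item $y$ is early, and has no other arc with head in $P_t$; and
\item $u\notin P_t$, and $u$ is the tail of no other arc with head in $P_t$.
\end{itemize}
Let $V_{i,t+1}\subseteq P_{t+1}\setminus P_t$ be the set of tails of these arcs. Clean arcs have distinct tails and belong to distinct elements, so they form disjoint trees, one for each root. The \defn{leaves} of a root in $R_i$ are its descendants in $V_{i,\Lambda}$.

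\begin{lemma}\label{lem:sizes}
Let $\lambda=(1-d^{-2})k$. With high probability, $|P|\le\mu n$, at most $\mu n$ elements are active, $|V_{i,i+1}|\ge3\lambda|V_{i,i}|$ for all $i$, and $|V_{i,t+1}|\ge\lambda|V_{i,t}|$ for all $i<t<\Lambda$.
\end{lemma}
\begin{proof}
We expose the arcs in steps $t=1,\ldots,\Lambda-1$. Step $t$ reveals the $a$-, $b$- and $c$-values in $R_t$, the $b$-values in $P_t\setminus P_{t-1}$, and the tails of the corresponding arcs. This determines $P_{t+1}$. Before step $t$, the unrevealed values are independent, and each is uniform on a set that omits only slots of $P_{t-1}$. We assume inductively that $|P_t|\le\mu n$, and that values of at most $\mu n$ elements have been revealed.

Let $p_t=|P_t\setminus P_{t-1}|$. By Chernoff bounds, at most $4kf_t$ values lie in $R_t$, and step $t$ reveals at most $(1+2\mu)kp_t+\tilde O(\sqrt n)$ other $b$-values. Hence $p_{t+1}$ and the number of heads revealed in step $t$ are both at most $(1+2\mu)kp_t+6f_{t+1}$. This gives $p_t\le12tf_t$. The total over all steps is $O(\Lambda f_\Lambda)=O(\mu n/d)$, which proves the first two claims and continues the induction.

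Before step $t$, at least $(1-3\eta^3)n$ early elements have had no value revealed. Let $y$ be one of them. It has $3k$ values that can be the head of an arc into $V_{i,t}$ if $t=i$, and $k$ such values if $t>i$. Each lands in $V_{i,t}$ with probability at least $|V_{i,t}|/n$. Given this, the arc exists and is clean with probability $1-O(d\mu)$. Indeed, it is enough that the other values of $y$ avoid $P_t$, and that the tail avoids $R\cup P_t$ and the tails of the other arcs into $P_t$, whose expected number is $O(\mu n)$.

Changing the hashes of one element changes $|V_{i,t+1}|$ by $O(d)$. So this count is within $\tilde O(\sqrt n)$ of its conditional mean. Since $|V_{i,t}|\ge n^{0.7}$, the relative losses $3\eta^3$, $O(d\mu)$ and $\tilde O(n^{-0.2})$ sum to less than $d^{-2}$.
\end{proof}

Call a root in $R_i$ \defn{heavy} if it has at least $\nu n/f_{i-1}$ leaves.

\begin{lemma}\label{lem:heavy}
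With high probability, all but $O(e^{-d}|R|)+\tilde O(\sqrt n)$ roots are heavy.
\end{lemma}
\begin{proof}
Moving the head of a clean arc to another slot of the same set $V_{i,t}$ changes none of the sets $P_t$ and $V_{i,t}$, and does not change which arcs are clean. So we may condition on everything except these heads, which are then independent and uniform in their sets.

Fix a root in $R_i$. Let $D=\Lambda-i$, and let $Z_j$ count its descendants at depth $j$. Given $Z_j$, the variable $Z_{j+1}$ is binomial, with mean at least $\lambda Z_j$ by Lemma~\ref{lem:sizes}. Hence, for $\theta>0$,
\[ \E[e^{-\theta Z_{j+1}}\mid Z_j]\le\exp\big(-\lambda(1-e^{-\theta})Z_j\big). \]
For $j=0$, the same holds with $3\lambda$ in place of $\lambda$.

Set $\theta_D=\lambda^{-(D-2)}$ and $\theta_j=\lambda(1-e^{-\theta_{j+1}})$. Since $1-e^{-\theta}\ge\theta/(1+\theta)$, we have $1/\theta_j\le(1/\theta_{j+1}+1)/\lambda$. Thus $1/\theta_1\le1/\lambda+1/(\lambda-1)\le3/\lambda$, and
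\[ \Pr[Z_D<\lambda^{D-2}]\le e\,\E[e^{-\theta_DZ_D}]\le e\,\E[e^{-\theta_1Z_1}]\le e\cdot\exp\big(-3\lambda(1-e^{-\lambda/3})\big)=O(e^{-d}). \]
Moreover, $\lambda^{D-2}\ge k^{D-2}/2=f_{\Lambda-3}/(2f_{i-1})\ge\nu n/f_{i-1}$. So each root is heavy with probability $1-O(e^{-d})$. Moving one head affects at most two roots, and McDiarmid's inequality completes the proof.
\end{proof}

\subsection{Analyzing Stage 1}\label{sec:one}

In this subsection, we condition on all $b$-, $c$- and $g$-values, and on the $a$-values that are roots. This determines $P$ and the active elements. The probes are then independent and uniform on the $n'$ ordinary slots, and no probe is ever repeated. The pairs of core hashes, listed in order of entry to the core, form a separate stream. Let $Z$ consist of $P$ and of the slots in the first $\mu n$ core pairs, so that $|Z|\le3\mu n$.

\begin{lemma}\label{lem:ranks}
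Let $N_j$ be the number of probes of rank at least $j$ made so far. With high probability, after each insertion of Stage 1:
\begin{enumerate}
\item[(a)] $(L-1)n'\le N_1\le Ln'+\eta n$;
\item[(b)] $N_J\le n'/4$ for some $J=L+O(1)$;
\item[(c)] the number of core elements is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
We follow the process until the core has $\mu n$ elements; the proof of (c) shows that this never happens. Until then, all pinned slots lie in $Z$.

Each insertion or promotion starts a chain of probes, which ends at the latest when a probe hits a hole. The chain of the $m$-th insertion has at least $n'-m+1$ holes available. There are at most $|P|\le\mu n$ promotions, each with at least $\eta^3n/2$ holes available. So $N_1$ is dominated by a sum of independent geometric variables, each of mean at most $\delta_*^{-1}$, whose total mean is at most $Ln'+2\mu n/\eta^3$. The deviation is $\tilde O(\sqrt n/\delta_*)$, which proves the upper bound in (a).

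Consider a slot outside $Z$ that has been hit by a probe of rank at least $j$. The last element of rank at least $j$ to occupy it either is still there or left by promotion. Different slots give different elements, and each of these elements has made a probe of rank exactly $j$. So $N_j-N_{j+1}$ is at least the number of such slots. Apply Lemma~\ref{lem:coupon} to the stream of probes of rank at least $j$. With $\sigma_j=N_j/n'$ and $\xi=\tilde O(n^{-1/2})$, we obtain
\begin{equation}\label{eq:rec}
\sigma_{j+1}\le\sigma_j-(1-4\mu)(1-e^{-\sigma_j})+\xi.
\end{equation}
While $\sigma_j\ge1/4$, each step lowers $\sigma_j$ by at least $1/5$. The terms $e^{-\sigma_j}$ over these steps therefore sum to $O(1)$, as do the terms $4\mu+\xi$. So there are at most $\sigma_1+O(1)$ such steps, which proves (b).

From then on, \eqref{eq:rec} gives $\sigma_{j+1}\le(4\mu+\sigma_j/2)\sigma_j+\xi$. After $O(1)$ further steps, the multiplier stays below $e^{-40}$. Since $L\le\ln\delta_*^{-1}\le k/10$, we get $\sigma_{\lceil k/2\rceil}\le e^{-3d}+2\xi$.

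An element that runs out of $a$-hashes either makes a probe of rank $\lceil k/2\rceil$ or has more than $k/2$ roots among its $a$-hashes. The latter has probability at most $2^k(2\beta)^{k/2}\le e^{-3d}$. So the number of elements that run out is negligible. Every other core element is a signpost evicted from a slot of $P$. If there are $Q$ core elements, these signposts number at most the values in $P$ among the first $Q$ core pairs, which is $2\mu Q+\tilde O(\sqrt n)$. Hence $Q$ is negligible, proving (c).

Finally, a slot outside $Z$ that has never been probed is a hole, and there are at most $n'-m+Q\le1.1(n'-m)$ holes. Lemma~\ref{lem:coupon} gives $(1-4\mu)n'e^{-\sigma_1}-\tilde O(\sqrt n)\le1.1(n'-m)$, and so $\sigma_1\ge L-1$.
\end{proof}

Call a root \defn{sound} if it is heavy and, at the end of Stage 1, it is free and every arc of its tree is present as a signpost.

\begin{proposition}\label{prop:sound}
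With high probability, all but $f_0/4$ roots are sound.
\end{proposition}
\begin{proof}
Consider a root with three properties: no slot of its tree (including the root) is taken by the core; no element of its tree enters the core; and each element whose clean arc has its tail in $V_{i,t+1}$ is picked at least once in round $t+1$. We show by induction on $t$ that its tree is built.

Let $u\to v$ be a clean arc of $y$ in the tree, with $v\in V_{i,t}$. The element $y$ has no arc into $P_{t-1}$ and only this arc into $P_t$. So it cannot be promoted in any other way by the end of round $t+1$. No other element can be promoted to $u$ by then. When $y$ is first picked in round $t+1$, the slot $v$ has level $t$, and so $y$ is promoted to $u$, where it points to $v$. Only the core could later remove it.

The trees are disjoint, so the core spoils a negligible number of roots. In each round, the element picked can be read from a stream of uniform indices in $[n]$, with the spare indices standing for free slots. By Lemma~\ref{lem:coupon}, a negligible number of early elements are missed in some round. Lemma~\ref{lem:heavy} accounts for the roots that are not heavy, since $e^{-d}|R|\le2\beta e^{-d}n$ and $\beta$ is much smaller than $\alpha$.
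\end{proof}

\subsection{Analyzing Stage 2}\label{sec:two}

We first record three properties of Stage 2.
\begin{itemize}
\item No slot is ever vacated, so no new holes appear.
\item When the occupant of an ordinary slot is replaced, the newcomer uses a $b$- or $c$-hash, and so is pinned.
\item The tree of a sound root stays intact until that root is filled. Indeed, all of its slots are live. Attempts hop only through loose slots, rescues stop hopping at the first live slot, and pointers that enter the tree lead to its root.
\end{itemize}
Our aim is the following invariant.

\begin{proposition}\label{prop:invariant}
With probability $1-O(n^{-1/2})$, before each insertion of Stage 2, the current layer $i^*$ contains at least $f_{i^*-1}/2$ free sound roots. In particular, at least $\nu n/2$ leaves are live for that layer.
\end{proposition}

Lemmas~\ref{lem:rescue}--\ref{lem:holes} concern the process up to the first violation of this invariant. We will then show that no violation occurs. We need some expansion properties, proved in Appendix~\ref{app:expansion}. They hold however the elements are arranged.

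\begin{lemma}\label{lem:expansion}
With probability $1-O(n^{-1/2})$, the following hold for every set $Y$ of slots.
\begin{enumerate}
\item[(a)] If $|Y|\ge\delta_*n$, at least $\min(\sqrt d\,|Y|,2n/5)$ Stage 1 elements have a $b$-hash in $Y$.
\item[(b)] If $|Y|\ge n/3$, at most $48n/k$ elements have fewer than $k/6$ of their $b$-hashes in $Y$.
\item[(c)] If $|Y|\le n/10$, at most $|Y|/2$ elements have all of their $b$-hashes in $Y$.
\item[(d)] In the bipartite multigraph joining elements to their $a$- and $b$-hashes, the ball of radius $2r_2$ around a slot is a tree, for all but $n/d$ slots.
\end{enumerate}
\end{lemma}

Define the \defn{distance} of a slot to be the least number of hops, through any elements, from it to a hole or a live slot.

\begin{lemma}\label{lem:rescue}
For each $j\ge0$, at most $2^{-j}n/10$ slots have distance greater than $r_1+j$.
\end{lemma}
\begin{proof}
At least $\nu n/2$ slots have distance $0$. By Lemma~\ref{lem:expansion}(a), at least $n/3$ have distance at most $\lceil2\log_d(2/\nu)\rceil\le r_1-1$. By (b), at most $n/10$ have distance greater than $r_1$. By (c), each further hop halves this number.
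\end{proof}

The starting slots of a rescue are independent of everything before it. Its number $\ell$ of hops therefore satisfies, given the past,
\begin{equation}\label{eq:tail}
\Pr[\ell>r_1+j]\le(2^{-j}/10)^k.
\end{equation}
Thus an insertion moves at most $d$ elements in conditional expectation, and $O(\log n)$ elements in the worst case. By Azuma's inequality, Stage 2 moves at most $3d\beta n\le\mu n$ elements. Counting also the roots, holes, signposts and core elements, we see that at most $4\mu n$ slots are not loose.

\begin{lemma}\label{lem:reach}
Let $T$ be a set of at least $\eta n/2$ loose slots, and let $K\in\{K_1,K_2\}$. From all but $O(n/d)$ slots, at least $K$ slots of $T$ can be reached in at most $r(K)$ hops through loose slots.
\end{lemma}
\begin{proof}
Start with $G=T$, and repeatedly add to $G$ the loose slots that have a hop into it. By Lemma~\ref{lem:expansion}(a), one repetition takes $|G|$ to at least
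\[ \min(\sqrt d\,|G|,2n/5)-4\mu n\ge\min(d^{1/3}|G|,n/3). \]
So $|G|\ge n/3$ after $\lceil3\log_d(2\Delta)\rceil$ repetitions.

Next, $\lceil2\log_dK\rceil$ times, replace $G$ by the set of loose slots that have at least $k/6$ hops into it. By (b), the new set always omits only $O(n/d)$ slots. As $k/6\ge\sqrt d$, each slot of the final set starts at least $K$ distinct sequences of at most $r(K)$ hops that end in $T$. Loose elements use $a$-hashes, so these sequences are non-backtracking walks in the multigraph of (d). If the ball around the start is a tree, their endpoints are distinct.
\end{proof}

Call an inactive courier \defn{unused} if Stage 2 has evaluated none of its $c$-hashes. Step 2 visits at most $2\beta n\cdot k\cdot d^{r_1+1}\le\mu n$ couriers in total. Discarding also the active, moved and pinned elements leaves at least $\eta n/2$ unused couriers. Call a start slot \defn{good} if:
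\begin{itemize}
\item it reaches at least $K_1$ unused couriers within $r_1$ hops; and
\item if at least $\eta n$ loose elements have never been completely scanned, it reaches at least $K_2$ of them within $r_2$ hops.
\end{itemize}
By Lemma~\ref{lem:reach}, all but $O(n/d)$ slots are good.

Let $\mathcal F$ denote the history together with all hash values of the stored elements, except for those $c$-values of inactive elements that Stage 2 has not evaluated. Neither the trees nor Stage 1 depend on the omitted values. Given $\mathcal F$, they are independent and uniform on the ordinary slots.

\begin{lemma}\label{lem:attempt}
Given $\mathcal F$ and any earlier attempts, an attempt has a good start and succeeds with probability $1-O(1/d)$. Hence an insertion needs a rescue with conditional probability at most $e^{-3d}$, and with high probability the number of rescues is negligible.
\end{lemma}
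\begin{proof}
The start is a new uniform slot, so it is good with probability $1-O(1/d)$. For an attempt from a good start to fail, $K_1$ independent values $c_{i^*}(y)$ must all miss at least $\nu n/2$ live leaves. This has probability at most $e^{-K_1\nu/2}\le e^{-4d}$. All $k$ attempts fail with probability $(O(1/d))^k\le e^{-3d}$, and Azuma's inequality gives the last claim.
\end{proof}

The next two lemmas show that many failures imply that little is left to find.

\begin{lemma}\label{lem:layer}
With high probability, for each $i\ge2$, once $f_{i-1}/4$ attempts from good starts have tested all of their couriers for layer $i$ without success, a negligible number of sound roots in $R_i$ are free.
\end{lemma}
\begin{proof}
The values $c_i(y)$ of inactive elements that are first evaluated in Step 2 form a stream on the ordinary slots. If an entry is a leaf of a free sound root of $R_i$, that root is filled at once. The attempts in question read at least $K_1f_{i-1}/4$ entries, and each sound root has at least $\nu n/f_{i-1}$ leaves. By Lemma~\ref{lem:coupon}, at most $f_ie^{-K_1\nu/4}+\tilde O(\sqrt n)\le e^{-2d}n+\tilde O(\sqrt n)$ sound roots are missed.
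\end{proof}

For the holes, we expose the hash values more sparingly. In Stage 1, reveal the $a$-, $b$- and $c$-values that are roots, and reveal each probe. When round $t$ picks a loose element $y$, reveal those $b_j(y)$ that are ordinary slots of level $t-1$. Then reveal the candidate positions $c_j(y)$ or $g(y)$ that would have level $t$, one at a time, until $y$ is promoted or none remain. Reveal all hashes of an element when it becomes pinned. Call the unrevealed values \defn{fresh}.

Pinned slots stay pinned, so at the start of Stage 2 we have:
\begin{quote}
$(\ast)$ For a loose element, each hash after the one it is using is fresh, or is a root or a pinned slot. For an inactive loose element, all of these hashes are fresh. The fresh values are independent, and each is uniform on a set that omits only roots and pinned slots.
\end{quote}

\begin{lemma}\label{lem:holes}
With high probability, once $f_I/4$ attempts from good starts have failed in Step 1, at most $(1+\alpha/2)e^{-d}n$ holes remain.
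\end{lemma}
\begin{proof}
Generate the fresh values evaluated by scans and rescues from one stream on $[n]$. (The hops in Step 2 use only values already evaluated in Step 1.) By $(\ast)$, no skipped entry is a hole. An entry that is a hole is filled at once. So every remaining hole was a hole at the start of Stage 2, and is missed by all the entries read.

While at least $\eta n$ loose elements have never been completely scanned, each of the attempts in question completely scans $K_2$ of them. Since $K_2f_I/4>n$, at some point fewer than $\eta n$ remain. At that point, at least $(1-3\eta)n$ elements are loose, inactive, unmoved in Stage 2, outside the courier zone, and completely scanned. Every hash of such an element was either a Stage 1 probe or an entry of the stream. By Lemma~\ref{lem:ranks}(a), the number of entries read is at least
\[ (1-3\eta)dn-n\ln\delta_*^{-1}-\eta n\ge(d-\ln\delta_*^{-1}-\alpha/5)n. \]
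Stage 2 starts with at most $(1+\eta)\delta_*n$ holes, by Lemma~\ref{lem:ranks}(c). By Lemma~\ref{lem:coupon}, the number that remain is at most
\[ (1+\eta)e^{\alpha/5}e^{-d}n+\tilde O(\sqrt n)\le(1+\alpha/2)e^{-d}n.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:invariant}]
At most $3f_j$ insertions take place while $i^*\le j$. By Lemma~\ref{lem:attempt} and Azuma's inequality, with high probability at most $f_j/4$ of them have a first start that is not good. Suppose that $f_j/2$ insertions have ended in layer $j$. Then at least $f_j/4$ of them had a good first start. Their first attempts failed in Step 1 and on every layer above $j$. So Lemma~\ref{lem:layer} applies to layer $j+1$ if $j<I$, and Lemma~\ref{lem:holes} applies if $j=I$.

Now consider the first violation of the invariant, and let $i=i^*$. Fewer than $f_{i-1}/2$ sound roots of $R_i$ are free, at most $f_0/4$ roots are unsound, and a negligible number were filled by rescues. So at least $f_i/2$ insertions have ended in layer $i$. If $i<I$, it follows that a negligible number of sound roots of $R_{i+1}$ are free, and hence that at least $f_{i+1}/2$ insertions have ended in layer $i+1$. Continuing upward, the layers above $i$ contain at most $f_0/4$ free sound roots in total, and at most $(1+\alpha/2)e^{-d}n$ holes remain. Counting all free slots gives
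\[ S\le\frac{f_0}4+\frac{f_0}4+\frac{f_{i-1}}2+\sum_{1\le j<i}f_j<3f_{i-1}. \]
This contradicts the definition of the current layer.
\end{proof}

\subsection{Bounding insertion time and failure probability}\label{sec:time}

In Stage 1, each probe takes time $\poly(d)$ and hits a hole with probability at least $\delta_*$. Lemma~\ref{lem:ranks}(c) lets us apply Theorem~\ref{thm:core} to the core. A new core pair is uniform, so the components that it joins have conditional expected size $O(1)$, and always have size $O(\log n)$. With probability at least $1/2$, its first slot lies outside $P$ and the current core, in which case it evicts no signpost. A chain therefore takes expected time $\poly(d)/\delta_*$, and time $\tilde O(1/\delta_*)$ with high probability. Each insertion performs $O(d^2/\eta^3)$ building steps, each of which takes time $\poly(d)$ and starts at most one chain.

In Stage 2, all attempts together take time $d^{r_2+O(1)}$ in the worst case. A rescue with $\ell$ hops takes time $d^{\ell+O(1)}$. By \eqref{eq:tail}, its expected time is $d^{r_1+O(1)}$. With high probability $\ell\le r_1+1+O(k^{-1}\log n)$, in which case its time is at most $n^{0.1}$.

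Thus all insertions finish within the time limit, except with probability $O(n^{-1/2})$. Because of the limit, the exceptional event adds only $O(n^{-1/4})$ to the expected time of an insertion. Every insertion therefore takes expected time $\Delta^{O(1)}=(\alpha^{-1}\log\epsilon^{-1})^{O(1)}$.

\subsection{Bounding positive query time}\label{sec:query}

Fix an element $x$. A query takes time $O(d)$ in the worst case, so we may ignore events of probability $O(1/d)$.

\begin{lemma}\label{lem:query1}
At any fixed time in Stage 1 after its insertion, $x$ is found in expected time $O(1)$.
\end{lemma}
\begin{proof}
The definition of activity is symmetric among the Stage 1 elements, so $x$ is active with probability $O(\mu+n^{-1/2})$. Condition as in Section~\ref{sec:one}, with $x$ inactive. The $a$-hashes of $x$ are then uniform ordinary slots, and $a_j(x)$ has rank $j$. With probability $1-O(k^2\mu)$, none of them is an $a$-hash of an active element, and so none is ever vacated by a promotion.

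In that case, if $x$ is at $a_j(x)$, then no probe of rank greater than $j$ has hit this slot. By Lemma~\ref{lem:ranks}(a), the other elements have made at least $N_1-jn'\ge(L-1-j)n'$ such probes. Their stream is independent of $a_j(x)$, so this event has probability at most $e^{-(L-1-j)}$.

For the other tail, take $J$ from Lemma~\ref{lem:ranks}(b). If $x$ has moved past rank $J+\ell-1$, then each of $a_J(x),\ldots,a_{J+\ell-1}(x)$ lies in $Z$, or among the first $n'/4$ probes of rank at least $J$ by other elements. Viewed in terms of streams, this set is independent of the $a$-hashes of $x$, and covers at most half of the ordinary slots. So the event has probability at most $2^{-\ell}$. In particular, $x$ is in the core with probability $O(1/d)$.

The index of the hash that $x$ uses thus has geometric tails on both sides of $L$.
\end{proof}

\begin{lemma}\label{lem:query2}
At any fixed time in Stage 2 after its insertion, $x$ is found in expected time $O(1)$.
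\end{lemma}
\begin{proof}
If $x$ is inserted in Stage 2, then by Lemma~\ref{lem:attempt} it is placed at $b_j(x)$ for a $j$ with a geometric tail, except with probability $e^{-3d}$. After that, only the hops of a rescue can move it. If $x$ is inserted in Stage 1, we may assume that it is loose at the start of Stage 2. The query order no longer changes. So it suffices to show that each of the three ways in which $x$ could first be moved has probability $O(1/d)$.

Call two elements adjacent if they share a hash value. For any fixed set of $q$ elements, the expected number of paths of length $\ell\ge1$ from $x$ to the set is at most $(q/n)d^{2\ell}$.

\emph{Step 1.} Condition on the values revealed for $(\ast)$. In the table as it stands at the start of Stage 2, explore the loose elements within $r_2$ hops of $x$, and reveal all hashes after the ones they are using. There are at most $d^{r_2+2}$ of these, and each is a hole with conditional probability at most $4\delta_*$. So with probability $1-O(1/d)$, none is a hole. A slot that is loose later in Stage 2 either is unchanged or was a hole at the start. Hence no Step 1 path ever passes through $x$.

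\emph{Step 2.} Here $x$ must be within $r_1+1$ adjacencies of one of the at most $2\beta n$ elements of Stage 2. This has probability $O(\beta d^{2r_1+2})=O(1/d)$.

\emph{Rescues.} Fix a later insertion, and let $W_\ell$ be the set of slots from which $x$ can be reached in at most $\ell$ hops. It is determined by $\mathcal F$, and $\E|W_\ell|=O(d^{2\ell})$. Given $\mathcal F$, a rescue occurs with probability at most $e^{-3d}$. If it makes $\ell$ hops and passes through $x$, then one of its $k$ starts lies in $W_\ell$, and the others have distance at least $\ell$. Using Lemma~\ref{lem:rescue} and summing over insertions, the probability that a rescue ever hops through $x$ is at most
\[ n\cdot e^{-3d}\sum_{\ell\ge0}k\cdot\frac{O(d^{2\ell})}{n}\cdot\min\big(1,2^{-(\ell-r_1-1)(k-1)}\big)=e^{-3d}\Delta^{O(1)}=O(1/d).\qedhere \]
\end{proof}

Together with Section~\ref{sec:time}, these two lemmas complete the proof of Theorem~\ref{thm:main}.

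\section{Conclusion}

Signpost cuckoo hashing shows that independent uniform hashes, with $d=\lceil\ln\epsilon^{-1}+o(1)\rceil$, are compatible with polylogarithmic insertion time and constant positive query time. Three questions remain open.
\begin{enumerate}
\item Can every insertion take expected time $O(\log\epsilon^{-1})$, matching the coupon-collector bound?
\item Can the dependence on $\alpha^{-1}$ be made polylogarithmic, all the way to the exact load threshold?
\item Are deletions possible in time $o(\epsilon^{-1})$ in this model? Our trees are built once and then consumed, and they give no way to locate a hole left by a deletion.
\end{enumerate}

\appendix
\section{Proof of Lemma~\ref{lem:expansion}}\label{app:expansion}

(a) By passing to a subset, it suffices to show that $\sqrt d\,|Y|$ elements have a $b$-hash in $Y$ when $|Y|=yn$ and $\delta_*\le y\le1/(2\sqrt d)$. The expected number is at least
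\[ 0.99n(1-e^{-ky})\ge0.6n\min(ky,1)\ge1.2\sqrt d\,|Y|. \]
By a Chernoff bound, $Y$ fails with probability at most $\exp(-n\min(ky,1)/120)$. There are at most $\exp(ny\ln(e/y))$ sets of this size. Since $\ln(e/\delta_*)\le k/240$ and $y\le1/(2\sqrt d)$, we have $y\ln(e/y)\le\min(ky,1)/240$. A union bound finishes the proof.

(b) For a fixed $Y$, each element independently has fewer than $k/6$ of its $b$-hashes in $Y$ with probability at most $e^{-k/24}$. A union bound over $Y$ and over sets of at least $48n/k$ elements gives failure probability at most $4^ne^{-2n}$.

(c) Let $|Y|=y\ge1$ and $q=\lfloor y/2\rfloor+1$. The probability that some set of this size contains all the $b$-hashes of $q$ elements is at most
\[ \binom ny\binom nq\left(\frac yn\right)^{kq}\le\big(2e^3(y/n)^{k-3}\big)^q. \]
For large $k$, the sum over $y\le n/10$ is $O(n^{-10})$.

(d) If the ball around $v$ is not a tree, then $v$ starts a path which, together with one edge back to an earlier vertex, has $\ell\le4r_2+1$ edges and $\ell$ vertices. There are at most $\ell$ such shapes and at most $n^\ell$ choices of vertices. Each choice is present with probability at most $(d/n)^\ell$. The expected number of such slots $v$ is therefore at most $(4r_2+1)^2d^{4r_2+1}=\Delta^{O(1)}\le n^{0.01}$. By Markov's inequality, there are more than $n/d$ of them with probability $O(n^{-1/2})$. \qed

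\end{document}
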